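\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thmno}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\AA{\mathbf{A}}
\def\fP{\mathfrak{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Toroidal representations of division algebras]{Toroidal representations, division algebras\\ and the local Langlands correspondence for $G_2$}
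\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70, 11F27, 11S37, 22E50}

\begin{abstract} \noindent
Let $D$ be a central division algebra of degree $n$ over a $p$-adic field $F$. Following Zagier's terminology for automorphic forms, we call a representation of $D^\times/F^\times$ toroidal if no maximal torus fixes a non-zero vector in it. An automorphic representation with such a local component has vanishing periods over all tori.

We prove that for squarefree $n$ and arbitrary $p$, no irreducible representation is toroidal. If $n$ is not squarefree, we construct toroidal representations as soon as the residue field has at least $n/2$ elements. The case $n=p=3$ supplies the non-vanishing of theta lifts that was missing in the work of Gan and Savin on $G_2$. As a consequence, the $L$-packets of $G_2(F)$ are parametrized by the irreducible representations of component groups in every residual characteristic.

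The proofs use class field theory to find a field whose norms are killed by a wild character, and a commutator argument in the unit filtration of $D$. They do not need a classification of the representations of $D^\times$.
\end{abstract}

\maketitle

\section{Introduction}

Zagier \cite{Zagier} singled out the automorphic forms on $\GL(2)$ all of whose translates have integral zero over every non-split torus. Cornelissen and Lorscheid \cite{CL} determined these \emph{toroidal} forms over number fields: they come from zeros of Hecke $L$-series, and from central zeros of $L$-series of cusp forms. They also asked what happens in higher rank. For any group, the question has a local part that must be settled first: is there a representation that is toroidal for purely local reasons, because no maximal torus admits an invariant functional on it? The delicate groups are the compact ones $D^\times/F^\times$, for $D$ a division algebra over a $p$-adic field $F$. Their irreducible representations are finite-dimensional, and there are no unipotent subgroups along which to expand.

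For quaternion algebras there is no such representation, by work of Waldspurger \cite{Wald}. For algebras of degree three, Savin \cite{Savin} showed that there is none if $p\neq3$. This case matters beyond the theory of periods, since torus-fixed vectors give the Fourier coefficients of the exceptional theta lift from $D^\times/F^\times$ to the split group $G_2(F)$. Gan and Savin \cite{GSHowe}, \cite{GSLLC} use that lift to construct the local Langlands correspondence for $G_2$. For want of the result at $p=3$, they obtain the expected parametrization of all $L$-packets only for $p\neq3$. We prove the following.

\begin{thmno}
Let $F$ be a finite extension of $\Q_p$ whose residue field has $q$ elements, and let $D$ be a central division algebra of degree $n$ over $F$.
\begin{enumerate}
\item \textup{(cf.\ Theorem \ref{main})} If $n$ is squarefree, then every irreducible smooth representation of $D^\times/F^\times$ has a non-zero vector fixed by some maximal torus.
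\item \textup{(cf.\ Theorem \ref{sharp})} If $n$ is not squarefree and $q\geq n/2$, or if $n$ is the square of a prime, then some irreducible representation has no such vector.
\item \textup{(cf.\ Theorem \ref{G2})} For every $p$, including $p=3$, and every Langlands parameter $\phi$ for $G_2(F)$, the Gan--Savin $L$-packet of $\phi$ is in natural bijection with the set of irreducible representations of the component group of $\phi$.
\end{enumerate}
\end{thmno}

Definitions, and the relation with toroidal automorphic forms, are given in the next section.

\begin{remark}
What goes wrong when $p$ divides $n$? A representation with trivial central character can then be the twist of a representation of small level by $\chi\circ\Nrd$, where $\chi$ is wild and has much larger level. A torus $E^\times/F^\times$ can only have a fixed vector if $\chi$ kills the norms of all sufficiently deep units of $E$. So the field $E$ has to be adapted to $\chi$, and its position inside $D$ has to be adapted to the rest of the representation. We deal with these two requirements separately, in Sections \ref{sec:norm} and \ref{sec:comm}.
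\end{remark}

\begin{remark}
A representation has a torus-fixed vector exactly when it occurs in $C_c^\infty(D)$, on which $D^\times$ acts by conjugation. Indeed, the elements that generate a maximal subfield are dense in $D$, and their orbits are compact. Thus (1) and (2) decide, apart from small residue fields, when the conjugation representation contains every irreducible representation with trivial central character. For finite simple groups, the analogous question was answered by Heide, Saxl, Tiep and Zalesski \cite{HSTZ}.
\end{remark}

\begin{remark}
Our results are local. They do not determine the space of toroidal automorphic forms on a global division algebra, although (2) produces such forms, cf.\ Proposition \ref{global}. We also do not classify the toroidal representations when $n$ is not squarefree. In (3), the correspondence and its properties are due to Gan and Savin; our contribution is the non-vanishing.
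\end{remark}

\section{Definition of toroidal representations}

\begin{notation}
Let $F$, $q$, $D$ and $n$ be as above, so $\dim_FD=n^2$. Let $k$ be the residue field of $F$, $k_d$ its extension of degree $d$, and $\Tr:k_n\to k$ the trace. Fix a non-trivial additive character $\psi$ of $k$. For a $p$-adic field $K$, we write $v_K$ for the normalized valuation and $U_K^i$ for the higher unit groups.

Let $\Nrd$ be the reduced norm of $D$, let $\fP$ be the maximal ideal of its ring of integers, and put $U^i=1+\fP^i$ for $i\geq1$. The residue field of $D$ is $k_n$. We fix a uniformizer $\Pi$ of $D$ for which $\varpi=\Pi^n$ is a uniformizer of $F$. Conjugation by $\Pi$ induces a generator $\sigma$ of $\Gal(k_n/k)$.

Recall that every extension $K/F$ of degree dividing $n$ embeds in $D$. Its centralizer is a central division algebra over $K$ of degree $m=n/[K:F]$, and $\Nrd$ restricts to $N_{K/F}^m$ on $K$. Every character of $D^\times$ factors through $\Nrd$.
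\end{notation}

\begin{notation}
Put $\gr_i=\fP^i/\fP^{i+1}=k_n\Pi^i$. In the graded ring $\gr D=\bigoplus_{i\in\Z}\gr_i$, non-zero homogeneous elements are invertible, and the center is $k[\varpi,\varpi^{-1}]$. For $x\in\gr_i$ and $y\in\gr_{-i}$ we have $\Tr(xy)=\Tr(yx)$. For $r\geq1$, the characters of $U^r/U^{r+1}\cong\gr_r$ are
$$\psi_\beta(1+x)=\psi(\Tr(\beta x)),\qquad\beta\in\gr_{-r}.$$
\end{notation}

All representations are smooth and complex. The group $D^\times/F^\times$ is compact, and its maximal tori are the groups $E^\times/F^\times$ for the maximal subfields $E\subset D$.

\begin{df}
A representation $(\pi,V)$ of $D^\times/F^\times$ is \emph{toroidal} if $V^{E^\times}=0$ for every maximal subfield $E\subset D$.
\end{df}

To compare this with the global notion, let $\mathbf F$ be a number field with adeles $\AA$ and a place $v$ such that $\mathbf F_v=F$. Let $\mathbf D$ be a central division algebra over $\mathbf F$ with $\mathbf D_v=D$, and let $G$ be its multiplicative group modulo the center. For a subgroup $H\subset G$ defined over $\mathbf F$, write $[H]=H(\mathbf F)\backslash H(\AA)$. An automorphic representation of $G$ is toroidal if all its forms have integral zero over $[T]$, for every maximal $\mathbf F$-torus $T$. The next statement is an easy case of the standard globalization of distinguished representations (cf.\ \cite{PSP}), and is not used later.

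\begin{prop}\label{global}
Every irreducible representation $\pi$ of $G(F)=D^\times/F^\times$ is the component at $v$ of an automorphic representation of $G$. All such automorphic representations are toroidal if and only if $\pi$ is toroidal.
\end{prop}

\begin{proof}
The compact group $G(F)$ acts freely on $[G]$, which gives the first claim. The integral over $[T]$ is a $T(F)$-invariant functional, so it vanishes if $\pi$ is toroidal.

Suppose that $\pi$ is not toroidal. By weak approximation and Krasner's lemma, there is a maximal $\mathbf F$-torus $T$ such that $T(F)$ fixes a unit vector $u$ of $\pi$. An element of $G(\mathbf F)$ that lies in $T$ at one place lies in $T(\mathbf F)$. Hence $tg\mapsto\langle\pi(g)u,u\rangle$ is a well-defined continuous function on the compact subset $[T]\cdot G(F)$ of $[G]$. Extend it continuously to $[G]$, and project to the $\pi$-isotypic part. The result is still equal to $1$ on $[T]$, and it is a uniform limit of $\pi$-isotypic automorphic forms. One of these has non-zero integral over $[T]$.
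\end{proof}

\section{An application of class field theory: norms of deep units}\label{sec:norm}

\begin{prop}\label{norm}
Let $\ell$ be a prime, $t\geq0$ an integer, and $\omega$ a character of $F^\times$ such that $\omega^\ell$ is trivial on $U_F^{\lfloor t/\ell\rfloor+1}$. Then there is a totally ramified extension $K/F$ of degree $\ell$ such that $\omega\circ N_{K/F}$ is trivial on $U_K^{t+1}$.
\end{prop}

\begin{proof}
If $\ell\neq p$, then $\omega$ itself is trivial on the pro-$p$ group $U_F^{\lfloor t/\ell\rfloor+1}$. For any totally ramified $K$ of degree $\ell$, this group equals $F\cap U_K^{t+1}$, so it contains $N_{K/F}(U_K^{t+1})$.

From now on, let $\ell=p$. Put $e=v_F(p)$ and $K_0=F(\varpi^{1/p})$.

\medskip

\emph{Norms from $K_0$.}\ The trace of $\sum_{i=0}^{p-1}a_i\varpi^{i/p}$ to $F$ is $pa_0$. So if $v_{K_0}(x)>t$, the traces of all positive powers of $x$ have valuation $v_F>e+t/p$. By Newton's identities, the same holds for the elementary symmetric functions of degree $1,\dots,p-1$ in the conjugates of $x$. The one of degree $p$ is the norm of $x$, which has $v_F>t$. Therefore
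\begin{equation}\label{pure}
v_F\bigl(N_{K_0/F}(u)-1\bigr)>\min(t,\,e+t/p)\qquad\text{for all }u\in U_{K_0}^{t+1}.
\end{equation}

\medskip

\emph{The case $t\geq pe/(p-1)$.}\ Put $i=\lfloor t/p\rfloor+1$. The minimum in \eqref{pure} is $e+t/p$, so the norms in question lie in $U_F^{i+e}$. Since $i>e/(p-1)$, we have $U_F^{i+e}=(U_F^i)^p$. The character $\omega$ is trivial on this group by hypothesis, and we take $K=K_0$.

\medskip

\emph{The case $t<pe/(p-1)$.}\ We first show that $\omega$ is trivial on $F^{\times p}\cap U_F^{t+1}$. Suppose that $y^p\in U_F^{t+1}$. Then $y\in U_F^1$. If $j=v_F(y-1)$ were at most $t/p$, we would have $j<e/(p-1)$, and hence $v_F(y^p-1)=pj\leq t$, a contradiction. So $j>t/p$, and $\omega(y^p)=1$.

It follows that there is a character $\eta$ of $F^\times/F^{\times p}$ that agrees with $\omega$ on $U_F^{t+1}$. If $\eta$ is trivial on $U_F^{t+1}$, we take $K=K_0$, because the minimum in \eqref{pure} is now $t$.

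Otherwise $\eta$ has order $p$ and conductor exponent $c+1$ with $c\geq t+1$. Let $K$ be its class field. This is a totally ramified cyclic extension of degree $p$ with ramification break $c$, so that $N_{K/F}(U_K^i)\subset U_F^i$ for all $i\leq c$ (\cite[Ch.\ V, \S3 and Ch.\ XV, \S2]{Serre}). On $U_K^{t+1}$ we thus have $\omega\circ N_{K/F}=\eta\circ N_{K/F}=1$.
\end{proof}

\section{Fixed vectors of subfields: a commutator argument}\label{sec:comm}

\begin{notation}\label{level}
Let $(\pi,V)$ be an irreducible representation of $D^\times/F^\times$. Let $r\geq0$ be minimal such that we can write
$$\pi=\pi_0\otimes(\chi\circ\Nrd),$$
with $\chi$ a character of $F^\times$ and $\pi_0$ a representation of $D^\times$ that is trivial on $U^{r+1}$. Note that $\pi$ and $\pi_0$ agree on commutators. The central character of $\pi_0$ is $\chi^{-n}$, so
\begin{equation}\label{central}
\chi^n=1\quad\text{on }F\cap U^{r+1}=U_F^{\lfloor r/n\rfloor+1}.
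\end{equation}
If $r\geq1$, let $V_\beta$ be the subspace on which $\pi_0(U^r)$ acts through $\psi_\beta$. We say that $\beta\in\gr_{-r}$ \emph{occurs} if $V_\beta\neq0$. The elements that occur form one orbit under conjugation by $D^\times$.
\end{notation}

\begin{lem}\label{prep}
\mbox{ }
\begin{enumerate}
\item\label{prep1} If $r\geq1$ and $\beta$ occurs, then $\beta$ is not central in $\gr D$.
\item\label{prep2} For every prime $\ell\mid n$, there is a subfield $K\subset D$, totally ramified of degree $\ell$ over $F$, such that $\pi$ is trivial on $K\cap U^{r+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\beta$ is central, then $n\mid r$ and $V=V_\beta$. The reduced norm induces the trace map $k_n\to k$ from $U^r/U^{r+1}$ to $U_F^{r/n}/U_F^{r/n+1}$. So $\psi_\beta$ is the restriction of $\chi_1\circ\Nrd$ for some character $\chi_1$ of $F^\times$. A twist of $\pi_0$ is then trivial on $U^r$, contrary to the choice of $r$.

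For (\ref{prep2}), put $m=n/\ell$ and $t=\lfloor r/m\rfloor$. By \eqref{central}, Proposition \ref{norm} applies to $\omega=\chi^m$. Embed the resulting field $K$ in $D$. Then $K\cap U^{r+1}=U_K^{t+1}$ acts in $\pi$ through $\chi\circ\Nrd=\omega\circ N_{K/F}=1$.
\end{proof}

The next proposition shows that a subfield in general position has to be checked only on the top layer of the filtration. The Heisenberg-type commutation relation in its proof is familiar from the construction of the representations of $D^\times$, cf.\ \cite{Corwin}.

\begin{prop}\label{comm}
Assume that $r\geq1$ and that $\beta$ occurs. Let $K\subset D$ be totally ramified of prime degree $\ell$ over $F$. Put $m=n/\ell$, and let $X\in\gr_m$ be the image of a uniformizer $\varpi_K$ of $K$. Suppose that
\begin{enumerate}
\item[(a)] $X\beta\neq\beta X$;
\item[(b)] $\pi(K\cap U^r)$ acts trivially on $V_\beta$.
\end{enumerate}
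Then $V^{K^\times}\neq0$.
\end{prop}

\begin{proof}
We first produce a vector fixed by $U_K^1$, one layer at a time, and then average it over $K^\times$. Since $X^\ell$ is central and $\ell$ is prime, (a) implies that
\begin{equation}\label{noncomm}
[\beta,X^i]:=\beta X^i-X^i\beta\neq0\qquad\text{whenever }\ell\nmid i.
\end{equation}

\medskip

\emph{Descending the filtration.}\ The commutator of $U^i$ and $U^j$ lies in $U^{i+j}$. In particular, $U^1$ preserves $V_\beta$. For $1\leq j\leq r$, let $V_j$ be the space of vectors in $V_\beta$ that are fixed by $\pi(K\cap U^j)$. By (b), $V_r\neq0$. Suppose that $1\leq j<r$ and $V_{j+1}\neq0$; we show that $V_j\neq0$.

If $m\nmid j$, then $K\cap U^j=K\cap U^{j+1}$. If $n\mid j$, then $K\cap U^j=(F\cap U^j)(K\cap U^{j+1})$, because $K$ has residue field $k$. In both cases $V_j=V_{j+1}$.

So let $j=im$ with $\ell\nmid i$. The group $(K\cap U^j)/(K\cap U^{j+1})\cong k\cdot X^i$ acts on $V_{j+1}$. Choose an eigenvector $w\neq0$ for this action. There is then a $c\in k$ such that
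$$\pi(u)w=\psi(ca)\,w\qquad\text{for }u=1+x\in K\cap U^j,\text{ where $x$ has image $aX^i$ in $\gr_j$}.$$
Let $g=1+y\in U^{r-j}$, and let $Y$ be the image of $y$ in $\gr_{r-j}$. We have
$$g^{-1}ugu^{-1}\equiv1+xy-yx\pmod{\fP^{r+1}}.$$
This commutator acts on $V_\beta$, in $\pi$ as in $\pi_0$, by the scalar
$$\psi\bigl(a\Tr(\beta X^iY-\beta YX^i)\bigr)=\psi\bigl(a\Tr([\beta,X^i]Y)\bigr).$$
Hence the vector $\pi(g)w\in V_\beta$ satisfies
$$\pi(u)\pi(g)w=\psi\bigl(a\,(c+\Tr([\beta,X^i]Y))\bigr)\,\pi(g)w\qquad\text{for all }u\in K\cap U^j.$$
By \eqref{noncomm}, the product $[\beta,X^i]Y$ runs through all of $k_n$ as $g$ varies. We choose $g$ so that its trace is $-c$. Then $\pi(g)w$ is a non-zero vector of $V_j$.

\medskip

\emph{The uniformizer.}\ Take $0\neq w\in V_1$. The group $K^\times/F^\times U_K^1$ is cyclic of order $\ell$, generated by $\varpi_K$. So the sum $\sum_{i=0}^{\ell-1}\pi(\varpi_K^i)w$ is fixed by $K^\times$. Its terms lie in the eigenspaces $V_{X^i\beta X^{-i}}$, which are distinct by \eqref{noncomm}. Therefore the sum is non-zero.
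\end{proof}

\section{Toroidal representations in squarefree degree}

The purpose of this section is to prove:

\begin{thm}\label{main}
If $n$ is squarefree, then no irreducible representation of $D^\times/F^\times$ is toroidal.
\end{thm}

For $n=p$, we need a fact about finite fields.

\begin{lem}\label{finite}
Let $n=p$ be odd. For all $a\in k$ and $b\in k^\times$, there is a $z\in k_n\setminus k$ with $\Tr z=a$ and $N_{k_n/k}(z)=b$.
\end{lem}

\begin{proof}
Let $a=0$. The kernel of $\Tr$ has dimension $n-1\geq2$, so it contains an element outside $k$. As every element of $k$ is a $p$-th power, a scalar multiple of this element has norm $b$.

Let $a\neq0$. The trace vanishes on $k$, so any solution will do. By a theorem of Katz \cite{Katz}, the number of elements of $k_n$ with trace $a$ and norm $b$ differs from
$$\frac{q^n-1}{q(q-1)}>q^{n-2}$$
by at most $nq^{(n-2)/2}$. It is therefore positive if $q^{(n-2)/2}\geq n$, which holds unless $q=n=3$. In that case, we may assume $a=1$ after replacing $z$ by $-z$. We then take a root of $T^3-T^2+1$ if $b=-1$, and of $T^3-T^2-T-1$ if $b=1$. Both polynomials are irreducible modulo $3$.
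\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$, for all $p$-adic base fields at once. The case $n=1$ is trivial. The case $n=2$ is due to Waldspurger \cite{Wald}: every irreducible representation of $D^\times/F^\times$ has a non-zero theta lift to the metaplectic cover of $\SL_2(F)$, and a Whittaker functional on the lift gives a vector fixed by a torus. So let $n\geq3$, let $(\pi,V)$ be irreducible, and keep Notation \ref{level}.

Suppose that $\dim V=1$. Then $\pi=\eta\circ\Nrd$ with $\eta^n=1$. Any extension $E/F$ of degree $n$ that contains the class field of $\eta$ embeds in $D$, and $\pi$ is trivial on $E^\times$. So we assume that $\dim V>1$.

It is enough to find a subfield $F\subsetneq K\subset D$ with $V^{K^\times}\neq0$. Indeed, let $D_K$ be the centralizer of $K$. Then $V^{K^\times}$ is a representation of $D_K^\times/K^\times$, and the degree of $D_K$ over $K$ is a proper divisor of $n$. By induction, $V^{K^\times}$ contains a non-zero vector fixed by the multiplicative group of a maximal subfield of $D_K$, and this is also a maximal subfield of $D$. We find $K$ in five cases.

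\medskip

\emph{The case $r=0$.}\ Here $\pi_0$ is a representation of $D^\times/U^1=k_n^\times\rtimes\Pi^{\Z}$. The characters of $k_n^\times$ in it form a single orbit under $\sigma$, of size $d\mid n$, and $d>1$ because $\dim V>1$. Choose a prime $\ell\mid d$, and let $K$ be as in Lemma \ref{prep}(\ref{prep2}). Then $\pi$ is trivial on $F^\times U_K^1$.

A uniformizer $\varpi_K$ acts on $k_n$ by $\sigma^{n/\ell}$, and $d\nmid n/\ell$ since $n$ is squarefree. So if $w$ is an eigenvector for $\pi_0(k_n^\times)$, the vectors $\pi(\varpi_K^i)w$ for $0\leq i<\ell$ lie in distinct eigenspaces. Their sum is a non-zero vector fixed by $K^\times$.

\medskip

In the remaining cases $r\geq1$. We let $\beta$ be an element that occurs, and arrange for conditions (a) and (b) of Proposition \ref{comm}.

\medskip

\emph{The case $n\mid r$.}\ Write $\beta=b\varpi^{-r/n}$ with $b\in k_n$. By Lemma \ref{prep}(\ref{prep1}), the degree $d=[k(b):k]$ exceeds $1$. Choose a prime $\ell\mid d$, and let $K$ be as in Lemma \ref{prep}(\ref{prep2}). Again $d\nmid n/\ell$, so $XbX^{-1}=\sigma^{n/\ell}(b)\neq b$. This is (a). Condition (b) holds because $K\cap U^r=(F\cap U^r)(K\cap U^{r+1})$.

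\medskip

Before we treat $n\nmid r$, note that conjugation by $u\in k_n^\times$ multiplies $\beta$ on the left by $u/\sigma^{-r}(u)$. Put $s=\gcd(r,n)$. By Hilbert's Theorem 90,
\begin{equation}\label{orbit}
\zeta\beta\ \text{ occurs for every $\zeta\in k_n^\times$ with }N_{k_n/k_s}(\zeta)=1.
\end{equation}

\medskip

\emph{The case $n\nmid r$ with $n$ composite.}\ As $n$ is squarefree, some prime factor of $n$ does not divide $r$. Let $\ell$ be a different prime factor of $n$, so that $m=n/\ell$ does not divide $r$. Let $K$ be as in Lemma \ref{prep}(\ref{prep2}). Then $K\cap U^r=K\cap U^{r+1}$, so (b) holds for every element that occurs.

If $X$ commuted with all the elements in \eqref{orbit}, it would commute with all the $\zeta$, and these would lie in $k_m$. But $s,m\leq n/2$, so the number of $\zeta$ is
$$\frac{q^n-1}{q^s-1}>q^{n-s}\geq q^m.$$
Hence one of the elements in \eqref{orbit} satisfies (a).

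\medskip

\emph{The case $n\nmid r$ with $n\neq p$ prime.}\ Choose $z\in k_n\setminus k$ of trace zero, and let $x\in\fP^r$ have image $\beta^{-1}z$ in $\gr_r$. Since $r$ is prime to $n$, the field $K=F(x)$ is totally ramified of degree $n$. The element $X\in\gr_1$ commutes with $\beta^{-1}z$, whereas $XzX^{-1}=\sigma(z)\neq z$. This gives (a).

The image of $K\cap U^r$ in $\gr_r$ is $k\cdot\beta^{-1}z$, on which $\psi_\beta$ is trivial. Also $\Nrd(K\cap U^r)$ lies in $F\cap U^r=F\cap U^{r+1}$. This is a pro-$p$ group, so $\chi$ is trivial on it by \eqref{central}. This gives (b).

\medskip

\emph{The case $n\nmid r$ with $n=p$.}\ Let $K$ be as in Lemma \ref{prep}(\ref{prep2}), with $\ell=p$. The character $\chi\circ\Nrd$ is trivial on $K\cap U^{r+1}$. So on $(K\cap U^r)/(K\cap U^{r+1})\cong k\cdot X^r$ it has the form $aX^r\mapsto\psi(ca)$ for some $c\in k$. Put $z=\beta X^r\in k_n^\times$. Then condition (a) says that $z\notin k$, and condition (b) says that $\Tr z=-c$.

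As $\beta$ runs through the elements in \eqref{orbit}, $z$ runs through all elements of $k_n^\times$ with a given norm to $k$. By Lemma \ref{finite}, one of them satisfies both conditions.
\end{proof}

\section{Toroidal representations in other degrees}

\begin{thm}\label{sharp}
Let $\ell$ be a prime with $\ell^2\mid n$, and suppose that $(q^\ell-1)/(q-1)$ does not divide $n/\ell$. Then $D^\times/F^\times$ has an irreducible toroidal representation. The hypothesis on $q$ holds if $q\geq n/2$, and it holds for all $q$ if $n=\ell^2$.
\end{thm}

\begin{proof}
The last sentence is clear, since $(q^\ell-1)/(q-1)$ exceeds both $q$ and $\ell$.

By hypothesis, there is a character $\theta$ of $k_\ell^\times/k^\times$ with $\theta^{n/\ell}\neq1$. Let $\xi\in\C$ be a primitive $\ell$-th root of unity, and let $A\subset D^\times$ be the normal subgroup of elements whose valuation is divisible by $\ell$. The norm $N_{k_n/k_\ell}$ is invariant under $\sigma^\ell$, so
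$$\lambda(u\Pi^{\ell i})=\theta\bigl(N_{k_n/k_\ell}(u)\bigr)\,\xi^i\qquad(u\in k_n^\times,\ i\in\Z)$$
defines a character of $A/U^1$. It is trivial on $k^\times$, and $\lambda(\varpi)=\xi^{n/\ell}=1$. Let $V$ be the representation of $D^\times/F^\times$ induced from $\lambda$. Its restriction to $A$ is the sum of the conjugates of $\lambda$. We show that each conjugate is non-trivial on $E^\times\cap A$, for every maximal subfield $E$. As $E$ is arbitrary, it is enough to consider $\lambda$ itself.

Let $f$ be the residue degree of $E/F$. If $\ell\mid f$, then the residue field of $E$ contains $k_\ell$. On $k_\ell^\times$, the character $\lambda$ equals $\theta^{n/\ell}\neq1$.

If $\ell\nmid f$, write a uniformizer of $E$ as $u\Pi^f$ modulo $U^1$. Its $\ell$-th power is $u'\Pi^{\ell f}$, where $u'=\prod_{j=0}^{\ell-1}\sigma^{jf}(u)$. The exponents $jf$ run through all residues modulo $\ell$, so $N_{k_n/k_\ell}(u')=N_{k_n/k}(u)\in k^\times$. Hence $\lambda(u'\Pi^{\ell f})=\xi^f\neq1$.

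Thus $V$ is toroidal, and so is each of its irreducible constituents.
\end{proof}

\section{An application to theta lifts: the $L$-packets of $G_2$}

In this section $n=3$. The groups $D^\times/F^\times$ and $G_2(F)$ form a dual pair in an inner form of $E_6$. By restricting the minimal representation of that group, one attaches to each irreducible representation $\tau$ of $D^\times/F^\times$ a representation $\theta_D(\tau)$ of $G_2(F)$, its theta lift. There is a similar lift from $\PGL_3(F)$. We use the following results of Savin \cite{Savin} and of Gan and Savin \cite{GSHowe}, \cite{GSLLC}.
\begin{itemize}
\item The lift $\theta_D(\tau)$ is irreducible or zero, and distinct $\tau$ have distinct non-zero lifts. It is non-zero if $\tau$ has a non-zero $E^\times$-fixed vector for some cubic field $E\subset D$; such vectors give its Fourier coefficients along the Heisenberg parabolic subgroup.
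\item There is a surjection with finite fibres from $\Irr(G_2(F))$ to the set of conjugacy classes of Langlands parameters $\phi:W_F\times\SL_2(\C)\to G_2(\C)$. Let $\mathcal P_\phi$ be the fibre over $\phi$, and let $S_\phi$ be the component group of the centralizer of $\phi$. There is a natural injection $\mathcal P_\phi\to\Irr(S_\phi)$.
\item This injection is bijective provided that $\theta_D(\tau)\neq0$ for every irreducible $\tau$. In \cite{GSLLC}, the hypothesis $p\neq3$ serves to guarantee this non-vanishing.
\end{itemize}

\begin{thm}\label{G2}
Let $F$ be any finite extension of $\Q_p$, for any $p$. Then $\theta_D(\tau)\neq0$ for every irreducible representation $\tau$ of $D^\times/F^\times$. Consequently, the map $\mathcal P_\phi\to\Irr(S_\phi)$ is a bijection for every Langlands parameter $\phi$ of $G_2(F)$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, $\tau$ has a non-zero $E^\times$-fixed vector for some cubic field $E\subset D$. Now apply the first and the third of the results above.
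\end{proof}

\begin{remark}
The parameters for which this is new are those given, for $p=3$, by an irreducible representation $\phi:W_F\to\SL_3(\C)\subset G_2(\C)$. For these, $S_\phi$ is the center of $\SL_3(\C)$. Let $\tau$ be the Jacquet--Langlands transfer to $D^\times/F^\times$ of the supercuspidal representation of $\PGL_3(F)$ with parameter $\phi$. The packet $\mathcal P_\phi$ consists of a generic representation lifted from $\PGL_3(F)$, together with $\theta_D(\tau)$ and $\theta_D(\tau^\vee)$ if these are non-zero. Theorem \ref{G2} says that it always has three members.
\end{remark}

\end{document}
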